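\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Interacting fronts past singularities]{Interacting fronts past singularities\\ for strongly nonlocal Allen--Cahn equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35B25, 35D40, 53E10, 82D25.}
\keywords{Fractional Allen--Cahn equation, dislocations, fractional mean curvature, level set method, rate of convergence.}

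\begin{document}

\begin{abstract}
We study the Allen--Cahn equation with a periodic potential and an anisotropic fractional operator of order $2s<1$, in dimension $N\ge2$. Its transition layers move by fractional mean curvature and interact with one another. So far this was known only under the assumption that the coupled motion has a smooth solution.

We remove this assumption. The coupled motion has a unique global level set solution, and the phase field converges to it for all times, through singularities and changes of topology.

The convergence holds at an algebraic rate and, for bistable potentials, also for unprepared initial data.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the sharp interface limit of a reaction-diffusion equation whose diffusion is fractional and whose potential has a well at every integer.

Such equations are phase field models for dislocations. The unknown measures the slip across a plane of a crystal, and the thin layers where it passes from one integer to the next are the dislocation lines.

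The limit depends on the order $2s$ of the diffusion. If $s\ge1/2$, line tension dominates the motion. If $s<1/2$, the force that a front exerts on itself has the same size as the forces due to the other fronts, and the limit is a coupled system of nonlocal geometric equations. We construct a global solution of this system and show that the phase field converges to it. The method is borrowed from the homogenization theory of Patrizi and Valdinoci \cite{pv}.

\medskip

Let us review what is known. We fix $N\ge2$ and $s\in(0,\frac12)$, and consider
\begin{equation}\label{eq}
\ep\,\p_tu^\ep=\I[u^\ep(t,\cdot)]-\ep^{-2s}W'(u^\ep)+\sigma(t,x)\qquad\text{in }\R^+\times\R^N,
\end{equation}
where
\[
\I[v](x)=\int_{\R^N}(v(x+z)-v(x))\,\mu(dz),\qquad \mu(dz)=g\Big(\frac z{|z|}\Big)\frac{dz}{|z|^{N+2s}}.
\]
In dimension one, the layers converge to a system of particles, for every order of the operator \cite{gm,dpv,dfv}. For the classical Allen--Cahn equation, convergence to mean curvature flow past singularities is due to Evans, Soner and Souganidis \cite{ess}; see also \cite{bs}. The fractional problem in higher dimension was first studied by Imbert and Souganidis \cite{is}, for one front and assuming the existence of suitable correctors; see also \cite{pva2}. For $s=\frac12$, Patrizi and Vaughan \cite{pva} proved that finitely many fronts move independently, by mean curvature.

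For $s<\frac12$ and the fractional Laplacian, Hasani and Patrizi \cite{hp1} proved that one well prepared front converges to fractional mean curvature flow. In \cite{hp2}, which is the closest work to ours, they consider several nested fronts and identify the coupled law, \eqref{law} below. They prove convergence under the hypothesis that this law has a smooth solution, and they do not establish general existence for it. This leaves open the existence of the coupled motion and the behavior of $u^\ep$ once singularities appear.

We answer both questions, under the following assumptions:
\begin{itemize}
\item[(H1)] $g\in C^2(\mathbf S^{N-1})$ is positive and even;
\item[(H2)] $W\in C^3(\R)$ is $1$-periodic, $W=0$ on $\Z$, $W>0$ on $\R\setminus\Z$, and $\alpha:=W''(0)>0$;
\item[(H3)] $\sigma$ is bounded and Lipschitz on $[0,\infty)\times\R^N$;
\item[(H4)] $u_0$ is bounded and Lipschitz on $\R^N$.
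\end{itemize}
We fix $\eta_0>0$ such that $W''\ge\alpha/2$ on $[-3\eta_0,3\eta_0]$. Let $\J[v](\xi)=\int_\R(v(\xi+y)-v(\xi))|y|^{-1-2s}dy$, and let $\phi$ be the layer solution:
\begin{equation}\label{phi}
\J[\phi]=W'(\phi),\qquad \phi'>0,\qquad\phi(-\infty)=0,\quad\phi(0)=\tfrac12,\quad\phi(+\infty)=1.
\end{equation}
We set
\[
c_0=\Big(\int_\R(\phi')^2\Big)^{-1},\qquad w(p)=\Big(\frac12\int_{\mathbf S^{N-1}}|p\cdot e|^{2s}g(e)\,de\Big)^{\frac1{2s}}.
\]
For nested sets $\Omega^1_t\Supset\dots\Supset\Omega^k_t$, the coupled law states that the outward velocity at a point $x\in\p\Omega^j_t$ with normal $\nu$ is
\begin{equation}\label{law}
V=c_0w(\nu)\Big(\sigma(t,x)+PV\int_{\R^N}\Big(\sum_{i=1}^k\chi_{\Omega^i_t}(x+z)-j+\frac12\Big)\mu(dz)\Big).
\end{equation}
The set $\Omega_t^j$ contributes a multiple of its fractional mean curvature, and the other sets give the interaction. If the fronts are the integer level sets of one function $u$, we are led to
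\begin{equation}\label{ls}
\begin{cases}
\p_tu=c_0w(\nabla u)\Big(\sigma+PV\displaystyle\int_{\R^N}\Big(\fl{u(t,x+z)-u(t,x)}+\frac12\Big)\mu(dz)\Big),\\
u(0,\cdot)=u_0.
\end{cases}
\end{equation}
Equations of this form, with an integrable kernel, appear in Forcadel, Imbert and Monneau \cite{fim}. For a single front, the level set theory is developed in \cite{sl,im09,cmp}. Solutions of \eqref{ls} are defined in Definition \ref{def}.

\begin{thm}[Global well-posedness]\label{t1}
Assume (H1)--(H4). Problem \eqref{ls} has a unique bounded viscosity solution $u$. For every $T>0$ there is $C>0$ such that
\begin{equation}\label{reg}
|u(t,x)-u(t',y)|\le C(|x-y|+|t-t'|^{1/2})\qquad\text{for }t,t'\in[0,T],\ x,y\in\R^N.
\end{equation}
\end{thm}

By \eqref{reg}, the fronts $\{u=i\}$ and $\{u=i+1\}$ do not collide in finite time. Each of them may develop singularities, change topology or disappear. The next theorem is our main result.

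\begin{thm}[Convergence]\label{t2}
Assume (H1)--(H4) and let $\gamma=s(1-2s)/36$. For every $T>0$ there are $C,R_0>0$ with the following property. Let $\ep^\gamma\le R\le R_0$, and let $u^\ep$ be a solution of \eqref{eq} such that, for some $t_*\in[0,R^2]$,
\begin{equation}\label{prep}
\fl{u_0-R}-\eta_0\le u^\ep(t_*,\cdot)\le\fl{u_0+R}+\eta_0\qquad\text{in }\R^N.
\end{equation}
Then
\begin{equation}\label{rate}
\fl{u-CR}-R\le u^\ep\le\fl{u+CR}+R\qquad\text{in }[2R^2,T]\times\R^N.
\end{equation}
\end{thm}

Thus, if \eqref{prep} holds with $R\to0$, then $u^\ep\to\fl u$ locally uniformly in $\{t>0,\ u\notin\Z\}$. For example, let $\Omega_0^1\Supset\dots\Supset\Omega_0^k$ be nonempty bounded open sets, with no regularity. Let $D_i^0$ be their signed distance functions, positive inside, and let $\kappa_0>0$ be smaller than the distance between any two of the boundaries. Then
\begin{equation}\label{data}
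u^\ep(0,\cdot)=\sum_{i=1}^k\phi\Big(\frac{D_i^0}\ep\Big),\qquad u_0=\frac12+\sum_{i=1}^k\min\Big\{1,\Big(\frac12+\frac{D^0_i}{\kappa_0}\Big)_+\Big\}
\end{equation}
satisfy \eqref{prep} with $t_*=0$ and $R=\ep^\gamma$, for small $\ep$.

For bistable potentials the data need no preparation.

\begin{thm}[Unprepared data]\label{t3}
Assume (H1)--(H4). Suppose that $W'$ has exactly one zero $\theta_*$ in $(0,1)$, and that $W''(\theta_*)<0$. There is $\gamma'\in(0,\gamma]$, depending only on $s$ and $W$, such that the solution of \eqref{eq} with $u^\ep(0,\cdot)=u_0+\theta_*-1$ satisfies \eqref{rate} with $R=\ep^{\gamma'}$, for every $T>0$ and all small $\ep$.
\end{thm}

Finally, the level set solution agrees with a smooth solution of \eqref{law} as long as the latter exists. This recovers the convergence studied in \cite{hp2}, with an error estimate.

\begin{thm}[Smooth fronts]\label{t4}
Assume (H1)--(H3). Let $\Omega^1_t\Supset\dots\Supset\Omega^k_t$ be bounded sets with smooth boundaries, which depend smoothly on $t\in[0,T]$ and solve \eqref{law}. Take the data \eqref{data}. Then $\{u(t,\cdot)=i\}=\p\Omega^i_t$ for $t\in[0,T]$ and $1\le i\le k$. Moreover, for small $\ep$ and $2\ep^{2\gamma}\le t\le T$,
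\[
\Big|u^\ep(t,x)-\sum_i\chi_{\Omega_t^i}(x)\Big|\le\ep^\gamma\qquad\text{whenever }\operatorname{dist}\Big(x,\bigcup_i\p\Omega^i_t\Big)\ge C\ep^\gamma.
\]
\end{thm}

To our knowledge, no rate of convergence past singularities was known for \eqref{eq}, even for one front. We do not claim that $\gamma$ is optimal.

As usual in the level set approach, \eqref{rate} does not identify the limit inside a front that has fattened. Fattening is exceptional, however. The solution with datum $u_0+\theta$ is $u+\theta$, and the set $\{u+\theta\in\Z\}$ has zero measure in space-time for all but countably many $\theta$.

The paper proceeds as follows. After the definitions, Section \ref{s2} explains the ansatz and the origin of the method. Section \ref{s3} contains the corrector and the basic estimates. Theorem \ref{t1} is proved in Section \ref{s4}, which holds the two main arguments. Theorems \ref{t2}, \ref{t3} and \ref{t4} are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}.

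\subsection{Notations and definition of viscosity solution}

We write $\fl\cdot$ and $\ce\cdot$ for the floor and the ceiling, and $Q_r(t,x)=[t-r,t]\times\overline B_r(x)$ for a backward cylinder. We denote by $M$ an integer that bounds all the functions under consideration. The constants $c,C>0$ may depend on $N,s,g,W,M$ and on the Lipschitz and supremum norms of $\sigma$ and $u_0$. They may also depend on $T$ when a time interval has been fixed.

Initial data for \eqref{eq} are bounded and Lipschitz, with a Lipschitz constant that may depend on $\ep$. Since $2s<1$, Duhamel's formula gives a unique solution, which is bounded and Lipschitz in $x$ on bounded time intervals, and $C^1$ in $t$. The comparison principle holds in this class. For small $\ep$ and $j\in\Z$, the constant $j+\eta_0$ is a supersolution and $j-\eta_0$ is a subsolution. Hence $u^\ep$ is bounded in terms of its initial datum alone.

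Let $n$ be a bounded, upper semicontinuous, integer valued function on $[0,T]\times\R^N$ or on $[0,\infty)\times\R^N$, and let $P_0=(t_0,x_0)$ with $t_0>0$. We say that $\varphi\in C^2$ \emph{touches $n$ from above} at $P_0$ if $\varphi(P_0)=0$ and, in some cylinder $Q_r(P_0)$, we have $n<n(P_0)$ wherever $\varphi<0$.

\begin{de}[Viscosity solution]\label{def}
The function $n$ is a \emph{subflow} if, whenever $\varphi$ touches $n$ from above at $P_0$, we have at that point
\[
\p_t\varphi\le c_0w(\nabla\varphi)\Big(\sigma+\lim_{\varrho\to0}\int_{|z|>\varrho}\Big(n(t_0,x_0+z)-n(P_0)+\frac12\Big)\mu(dz)\Big)
\]
if $\nabla\varphi\ne0$, and $\p_t\varphi\le0$ if $\nabla\varphi=0$. A function $m$ is a \emph{superflow} if $-m$ is a subflow for the stress $-\sigma$.

A bounded function $u$ is a viscosity \emph{subsolution} of the equation in \eqref{ls} if $\fl{u+\theta}$ is a subflow for every $\theta\in\R$. It is a \emph{supersolution} if $\ce{u+\theta}-1$ is a superflow for every $\theta\in\R$. It is a \emph{solution} of \eqref{ls} if it is both and $u(0,\cdot)=u_0$.
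\end{de}

The limit in the definition exists in $[-\infty,\infty)$, as we show after \eqref{slab1}. Subsolutions are upper semicontinuous and supersolutions are lower semicontinuous.

Replacing $(u^\ep,W,\sigma)$ by $(-u^\ep,W(-\cdot),-\sigma)$ preserves the assumptions and the value of $c_0$. We therefore prove only one of any two symmetric statements.

\section{The Ansatz}\label{s2}

The discussion in this section is formal. Consider a point on the front between the phases $j-1$ and $j$, and split the operator $\I$ at a small radius $\rho$. Inside $B_\rho$, the region between the front and its tangent plane has $\mu$-measure $O(\rho^{1-2s})$, which is negligible because $2s<1$. On a scale much smaller than $\rho$, everything outside $B_\rho$ acts as a constant stress. Let $L$ be this stress, with $\sigma$ included. We are led to
\begin{equation}\label{ans}
u^\ep\simeq j-1+\phi\Big(\frac d\ep\Big)+\ep^{2s}L\,\psi\Big(\frac d\ep\Big),
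\end{equation}
where $d$ vanishes on the front. For a bounded Lipschitz function $v$ on $\R$, polar coordinates give
\begin{equation}\label{oned}
\int_{\R^N}\Big(v\Big(\xi+\frac{p\cdot z}\ep\Big)-v(\xi)\Big)\mu(dz)=\ep^{-2s}w(p)^{2s}\J[v](\xi).
\end{equation}
Hence the terms of order $\ep^{-2s}$ cancel if $w(\nabla d)=1$ on the front. The terms of order one cancel if $\p_td=c_0L$ and $\psi$ solves the cell problem
\begin{equation}\label{cell}
c_0\phi'-\J[\psi]+W''(\phi)\psi=1\qquad\text{in }\R.
\end{equation}
The relation $\p_td=c_0L$ is the law \eqref{law}.

We take three ideas from \cite{pv}. They go back in turn to \cite{ev,imo,gm,mp1,mp2}.

The first is the ansatz \eqref{ans}, which is used there for straight fronts to derive Orowan's law.

The second is to use the ansatz only in a small cylinder and to keep the true solution outside it, so that the far field enters the cell problem as the number $L$. This is how the case $s<\frac12$ is homogenized in \cite{pv}. In our setting it means that only one front is tested at a time, and that the other fronts need no regularity.

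The third is to add a variable. We solve \eqref{eq} for every value of a parameter $\theta\in\R$, with
\begin{equation}\label{embed}
U^\ep(0,x,\theta)=\ep^{-\gamma}\int_0^{\ep^\gamma}\fl{u_0(x)+\theta+\xi}\,d\xi,
\end{equation}
and we expect $U^\ep(t,x,\theta)\simeq\fl{u(t,x)+\theta}$. This will produce the function $u$.

One difficulty remains. The ansatz is accurate to order $\ep^{2s}$, whereas near the boundary of the cylinder we have only a much rougher bound on $u^\ep$. We therefore lift the ansatz away from the center of the cylinder. We will show that a contact in the lifted region can occur only near a well, where the lift has a favorable sign.

\section{Correctors}\label{CO}\label{s3}

\step{Step 1: The layer.}
By \cite{cs} (see also \cite{psv}), under (H2) problem \eqref{phi} has a unique solution. It belongs to $C^{2,\beta}(\R)$ for some $\beta>0$, and $\phi'(\xi)\le C(1+|\xi|)^{-1-2s}$. Consequently
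\begin{equation}\label{decay}
|\phi(\xi)-\chi_{(0,\infty)}(\xi)|+|W'(\phi(\xi))|\le C|\xi|^{-2s}.
\end{equation}
The function $w$ is even and $1$-homogeneous. It is positive and $C^2$ away from the origin, since a rotation of $p$ can be transferred to $g$.

\step{Step 2: The cell problem.}
Equation \eqref{cell} is the corrector equation of \cite{gm,pv}, up to normalization. We include a short proof of the version that we need.

\begin{lem}\label{corr}
Equation \eqref{cell} has a solution $\psi\in C^1(\R)$ with $\psi$ and $\psi'$ bounded.
\end{lem}

\begin{proof}
Let $X$ be the Banach space of $C^1$ functions that vanish at infinity together with their derivative. For $\Lambda>0$, the inverse of $\Lambda-\J$ is the convolution with an even, positive, integrable kernel $G_\Lambda$, the Laplace transform of the fractional heat kernel. Set $b=\alpha-W''(\phi)\in X$ and $Av=G_\alpha*(bv)$. By Ascoli's theorem, $A$ is compact on $X$. The kernel of $I-A$ consists of the solutions $v\in X$ of $\J[v]=W''(\phi)v$, and it contains $\phi'$.

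Let $v$ be such a solution. Take $\Lambda>\|W''\|_\infty$ and put $b_\Lambda=\Lambda-W''(\phi)>0$. Then $v=G_\Lambda*(b_\Lambda v)$, and so $|v|\le G_\Lambda*(b_\Lambda|v|)$, with strict inequality if $v$ changes sign. The two sides have the same integral against $b_\Lambda\phi'$. Hence $v$ does not change sign. Applying this to $v-c_0(\int v\phi')\phi'$, which is orthogonal to $\phi'$, we see that the kernel is spanned by $\phi'$.

The range of $I-A$ thus has codimension one. The nonzero functional $v\mapsto\int b\phi'v$ vanishes on it, and therefore characterizes it. For $f=b/\alpha-c_0\phi'\in X$ we have $\int b\phi'\,(G_\alpha*f)=\int\phi'f=0$. So $v-Av=G_\alpha*f$ has a solution $v\in X$, and $\psi=v+1/\alpha$ solves \eqref{cell}.
\end{proof}

\step{Step 3: Curved fronts.}
For $p\ne0$, $b\in\R$, $h,K\ge0$ and $0\le\rho_1<\rho_2\le\infty$, we have
\begin{equation}\label{slab}
\mu\big(\{\rho_1<|z|<\rho_2:\ |p\cdot z-b|\le h+K|z|^2\}\big)\le\frac C{|p|}\big(h\rho_1^{-1-2s}+K\rho_2^{1-2s}\big),
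\end{equation}
where a term with zero coefficient is omitted. Indeed, in the shell $\varrho/2<|z|\le\varrho$ this set has volume at most $C\varrho^{N-1}(h+K\varrho^2)/|p|$, and we sum over dyadic $\varrho$.

Let $v$ be bounded and integer valued. Suppose that in $B_{\rho_2}$ we have $v\le0$, and $v\le-1$ wherever $p\cdot z+h+K|z|^2<0$. Then $v+\frac12-\frac12\operatorname{sgn}(p\cdot z)$ is at most the characteristic function of the set in \eqref{slab} with $b=0$. Since $\mu$ is even, for $\rho_1>0$,
\begin{equation}\label{slab1}
\int_{\rho_1<|z|<\rho_2}\Big(v+\frac12\Big)\mu(dz)\le\frac C{|p|}\big(h\rho_1^{-1-2s}+K\rho_2^{1-2s}\big).
\end{equation}
When $h=0$, the positive part of $v+\frac12-\frac12\operatorname{sgn}(p\cdot z)$ is $\mu$-integrable. This shows that the limit in Definition \ref{def} exists.

Next, suppose that $|d(x+z)-d(x)-p\cdot z|\le K|z|^2$ for $|z|<\rho$. We write $\phi(a/\ep)=\int\chi_{\{a>\ep\xi\}}\phi'(\xi)\,d\xi$ and apply \eqref{slab} for each $\xi$. This gives, uniformly in $\ep$,
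\begin{equation}\label{slab2}
\int_{|z|<\rho}\Big|\phi\Big(\frac{d(x+z)}\ep\Big)-\phi\Big(\frac{d(x)+p\cdot z}\ep\Big)\Big|\mu(dz)\le\frac{CK}{|p|}\rho^{1-2s}.
\end{equation}
Finally, the density of $\mu$ multiplied by $\chi_{\{|z|>\rho\}}$ has total variation at most $C\rho^{-1-2s}$. Hence, for bounded $v$ and $e\in\R^N$,
\begin{equation}\label{shift}
\Big|\int_{|z|>\rho}(v(z+e)-v(z))\,\mu(dz)\Big|\le C\|v\|_\infty|e|\,\rho^{-1-2s}.
\end{equation}

\step{Step 4: Finite speed of propagation.}
The barrier in the next proof is a sum of layers, as in \cite{pv}, corrected in the manner of Fife and McLeod \cite{fm}.

\begin{lem}\label{speed}
There are $c_*,C>0$ such that the following holds for $0<\ell\le1$, $0\le h\le c_*\ell^{1+2s}$ and $j\in\Z$.
\begin{itemize}
\item[(i)] Let $u^\ep$ solve \eqref{eq}, with $|u^\ep|\le M$ and $\ep\le c_*\ell$. If $u^\ep(t_0,\cdot)\le j+\eta_0$ in $B_\ell(x_0)$, then
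\[
u^\ep(t_0+h,x_0)\le j+C(\ep/\ell)^{2s}+\exp(-c_*h/\ep^{1+2s}).
\]
\item[(ii)] Let $n$ be a subflow with $|n|\le M$. If $n(t_0,\cdot)\le j$ in $\overline B_\ell(x_0)$, then $n(t_0+h,x_0)\le j$.
\end{itemize}
\end{lem}

\begin{proof}
We may take $(t_0,x_0)=(0,0)$.

(i) The change of variables $(t,x)\mapsto(t/\ell^{1+2s},x/\ell)$ replaces $\ep$ by $\ep/\ell$ and does not increase $\|\sigma\|_\infty$. So we may assume $\ell=1$. Subtracting $j$, we may also assume $j=0$ and $u^\ep\le J-1$, where $J=2M+2$.

Let $\omega\in C^2(\R^N)$ be positive and equal to $1/w(x/|x|)$ for $|x|\ge\frac18$. For constants $\Lambda_1,\Lambda_2$ to be chosen, set
\[
q(t)=\eta_0e^{-\alpha t/(4\ep^{1+2s})}+\Lambda_1\ep^{2s},\qquad a(t)=\Lambda_2\ep^{-2s}\int_0^tq,
\]
\[
d_i=\omega(x)(|x|-b_i(t)),\qquad b_i=\frac12+\frac i{4J}-a(t),\qquad\phi_i=\phi\Big(\frac{d_i}\ep\Big),\qquad v=q+\sum_{i=1}^J\phi_i.
\]
Once $\Lambda_1$ and $\Lambda_2$ are fixed, we choose $c_*$ so small that $a\le\frac14$ and $q\le2\eta_0$ for $t,\ep\le c_*$. Under these bounds, the constants below do not depend on $\Lambda_1,\Lambda_2$.

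We claim that
\begin{equation}\label{one}
|\I[\phi_i]-\ep^{-2s}W'(\phi_i)|\le C.
\end{equation}
If $||x|-b_i|\ge\frac1{16}$, then $\phi_i$ is uniformly Lipschitz in $B_{1/32}(x)$, and both terms are bounded by Step 1. Otherwise $d_i$ is bounded in $C^2(B_{1/16}(x))$, and $p=\nabla d_i(x)$ satisfies $|p|\ge c$ and $|w(p)^{2s}-1|\le C|d_i|$. By \eqref{slab2} and \eqref{oned},
\[
\I[\phi_i]=\ep^{-2s}w(p)^{2s}W'(\phi_i)+O(1).
\]
Since $\ep^{-2s}|d_i||W'(\phi_i)|\le C|d_i|^{1-2s}$ by \eqref{decay}, the claim follows.

At a given point, let $i$ be an index that minimizes $|d_i|$. All the other $\phi_k$ are within $C\ep^{2s}$ of an integer. Using \eqref{one} and $\ep q'\ge-\frac\alpha4\ep^{-2s}q$, we get
\begin{multline*}
\ep\p_tv-\I[v]+\ep^{-2s}W'(v)-\sigma\\
\ge\ep^{-2s}\Big(\Lambda_2\,\omega\,\phi'(d_i/\ep)\,q-\frac\alpha4q+W'(\phi_i+q)-W'(\phi_i)\Big)-C.
\end{multline*}
If $\phi_i$ is within $\eta_0$ of an integer, the bracket is at least $\alpha q/4$. Otherwise $\phi'(d_i/\ep)\ge c$, and the same bound holds for large $\Lambda_2$. Since $q\ge\Lambda_1\ep^{2s}$, the function $v$ is a supersolution for large $\Lambda_1$.

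At $t=0$ we have $v\ge\eta_0$ everywhere, and $v\ge J-1$ outside $B_1$. Hence $u^\ep\le v$ for $t\le c_*$. Finally, $v(h,0)\le q(h)+C\ep^{2s}$, which proves (i).

(ii) Let $\Xi=K|x|^2+\Lambda\ell^{-1-2s}t$ with $K=(2M+1)\ell^{-2}$. Let $\bar P=(\bar t,\bar x)$ maximize $n-\Xi$ on $[0,h]\times\R^N$. Then $|\bar x|<\ell$.

Suppose that $\bar t>0$. Then $\Xi-\Xi(\bar P)$ touches $n$ from above at $\bar P$. Since $\p_t\Xi>0$, the vector $p=\nabla\Xi(\bar P)$ is nonzero. Moreover $|p|\le C/\ell$ and
\[
n(\bar t,\bar x+z)-n(\bar P)\le p\cdot z+K|z|^2,
\]
where the right-hand side is less than $1$ for $|z|\le c\ell$. Definition \ref{def} and \eqref{slab1} give
\[
\Lambda\ell^{-1-2s}\le C|p|\big(K\ell^{1-2s}/|p|+\ell^{-2s}\big)\le C\ell^{-1-2s}.
\]
This is false for large $\Lambda$. So $\bar t=0$, and $n(h,0)\le j+\Lambda\ell^{-1-2s}h$. It suffices to take $c_*<1/\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

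We need a notion of approximate subflow that covers both exact subflows and the solutions of \eqref{eq}. It is in the spirit of the $\delta$-viscosity solutions of Caffarelli and Souganidis \cite{caf}. To a small $\delta>0$ we associate the scales
\begin{equation}\label{scales}
\rho=\delta^{3/(1-2s)},\qquad r=\rho^3.
\end{equation}
Note that $\rho\le\delta^3$ and $\delta^{-1}\rho^{1-2s}=\delta^2$.

\begin{de}\label{ddef}
An upper semicontinuous function $n:[T_0,T]\times\R^N\to\Z$ with $|n|\le M$ is a \emph{$\delta$-subflow} if it has the following two properties.
\begin{itemize}
\item[(A)] Let $P_0=(t_0,x_0)$ with $t_0\ge T_0+2\rho$, and let $|\nu|=1$ and $|\lambda|\le\delta^{-1}$. Suppose that in $Q_{2\rho}(P_0)$ we have $n\le n(P_0)$, with strict inequality wherever
\[
\lambda(t-t_0)+\nu\cdot(x-x_0)+\delta^{-1}|x-x_0|^2<0.
\]
Then, for some $t_1\in[t_0-r,t_0]$,
\[
\lambda\le c_0w(\nu)\Big(\sigma(P_0)+\int_{|z|>\rho}\Big(n(t_1,x_0+z)-n(P_0)+\frac12\Big)\mu(dz)\Big)+\delta.
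\]
\item[(B)] If $\delta\le\ell\le1$, $\rho\le h\le c_*\ell^{1+2s}$ and $T_0\le t\le T-h$, then
\[
n(t+h,x)\le\max_{\overline B_\ell(x)}n(t,\cdot).
\]
\end{itemize}
A function $m$ is a \emph{$\delta$-superflow} if $-m$ is a $\delta$-subflow for $-\sigma$.
\end{de}

Every subflow is a $\delta$-subflow for all small $\delta$. Indeed, (B) is Lemma \ref{speed}(ii). Property (A) holds with $t_1=t_0$, because by \eqref{slab1} the ball $B_\rho$ contributes at most $C\delta^2$ to the integral.

The theorem rests on the three statements below, whose proofs are given in the following subsections.

\begin{prop}[The phase field is an approximate flow]\label{cons}
Let $\delta$ be small and $\ep^s\le r^2$. If $u^\ep$ solves \eqref{eq} and $|u^\ep|\le M-1$, then $\fl{u^\ep+1-r}$ is a $\delta$-subflow and $\ce{u^\ep-1+r}$ is a $\delta$-superflow.
\end{prop}

For $\delta=R^2$, the condition $\ep^s\le r^2$ is exactly $\ep^\gamma\le R$.

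\begin{prop}[Comparison]\label{comp}
Set $C_1=\sqrt{2M+1}$ and $\Lambda=1+c_0\Lip(\sigma)\max_{\mathbf S^{N-1}}w$. Let $R>0$ be small, depending on $T$, and let $\delta=R^2$. Let $n$ be a $\delta$-subflow and $m$ a $\delta$-superflow on $[T_0,T]$, with $T_0\ge0$. Suppose that
\begin{equation}\label{init}
n(t,x)\le m(t',y)\qquad\text{whenever }t,t'\le T_0+3C_1R^2\text{ and }|x-y|\le C_1R.
\end{equation}
Then $n(t,x)\le m(t',y)$ whenever $|x-y|^2+R^{-2}(t-t')^2\le e^{-2\Lambda T}R^2$.
\end{prop}

\begin{lem}[Stability]\label{stab}
Let $n$ be bounded, upper semicontinuous and integer valued on $(0,\infty)\times\R^N$. Let $n_k$ be $\delta_k$-subflows on $[0,T]$, with $\delta_k\to0$ and $\limsup^*n_k\le n$. Suppose that $P_k\to P_0\in(0,T)\times\R^N$ and $n_k(P_k)=n(P_0)$. Then $n$ satisfies the subflow condition at $P_0$.
\end{lem}

Here $\limsup^*$ and $\liminf_*$ denote the usual relaxed limits. We now prove Theorem \ref{t1}.

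\step{Step 1: Comparison for \eqref{ls}.}
Let $v^+$ be a subsolution and $v^-$ a supersolution, such that
\begin{equation}\label{attain}
v^+(t,x)\le u_0(x)+C\sqrt t,\qquad v^-(t,x)\ge u_0(x)-C\sqrt t.
\end{equation}
There is $C_2$ such that, for small $R$ and all $\theta\in[0,1]$, the functions $n=\fl{v^++\theta}$ and $m=\ce{v^-+\theta+C_2R}-1$ satisfy \eqref{init} with $T_0=0$. We apply Proposition \ref{comp}, and at a given point we choose $\theta$ so that $v^+(t,x)+\theta\in\Z$. This gives $v^+(t,x)<v^-(t',y)+C_2R$ for all pairs of points as in that proposition. Since $R$ is any small number and $v^\pm$ are bounded,
\begin{equation}\label{cmp}
v^+(t,x)\le v^-(t',y)+C(|x-y|+|t-t'|^{1/2})\qquad\text{for }t,t'\le T.
\end{equation}

\step{Step 2: Uniqueness and regularity.}
Let $v$ be a solution and $0<t\le c_*$. Lemma \ref{speed}(ii), applied to $\fl{v+\theta}$ for all $\theta$, gives $v(t,x)\le\max_{\overline B_\ell(x)}u_0$ with $\ell=(t/c_*)^{1/(1+2s)}$. The lower bound is symmetric. So every solution satisfies \eqref{attain}, and \eqref{cmp} yields uniqueness and \eqref{reg}.

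\step{Step 3: Existence.}
Let $U^\ep(\cdot,\cdot,\theta)$ solve \eqref{eq} with the datum \eqref{embed}. By comparison and periodicity, $U^\ep$ is nondecreasing in $\theta$ and $U^\ep(t,x,\theta+1)=U^\ep(t,x,\theta)+1$. Take $\delta=\ep^{2\gamma}$, so that $r=\ep^{s/2}$. For $t>0$ define
\[
n^+={\limsup_{\ep\to0}}^*\fl{U^\ep+1-r},\qquad m^-={\liminf_{\ep\to0}}{}_*\ce{U^\ep-1+r},
\]
where the limits are taken jointly in $(t,x,\theta)$. Then $m^-\le n^+$. Both functions are integer valued, semicontinuous and nondecreasing in $\theta$, and they increase by one when $\theta$ does. Therefore
\[
n^+=\fl{u^+(t,x)+\theta},\qquad m^-=\ce{u^-(t,x)+\theta}-1,
\]
where $u^-\le u^+$ are bounded, $u^+$ is upper semicontinuous and $u^-$ is lower semicontinuous.

Lemma \ref{speed}(i) shows that $u^+(t,x)\le\max_{\overline B_\ell(x)}u_0$ for $0<t<c_*\ell^{1+2s}$, because its error terms are $o(r)$ for fixed $t$ and $\ell$. The symmetric bound holds for $u^-$. We set $u^\pm(0,\cdot)=u_0$. Then $u^\pm$ remain semicontinuous and satisfy \eqref{attain}.

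Fix $\theta$ and a point $P_0$ with $t_0>0$, and choose sequences $\ep_k\to0$, $\theta_k\to\theta$, $P_k\to P_0$ that realize the value $n^+(P_0,\theta)$. Proposition \ref{cons} and Lemma \ref{stab} show that $n^+(\cdot,\cdot,\theta)$ satisfies the subflow condition at $P_0$. So $u^+$ is a subsolution, and likewise $u^-$ is a supersolution. By \eqref{cmp}, $u^+\le u^-$. Hence $u=u^+=u^-$ solves \eqref{ls}.\qed

\subsection{Proof of Proposition \ref{cons}}

Let $n=\fl{u^\ep+1-r}$, so that
\begin{equation}\label{round}
n-1+r\le u^\ep<n+r.
\end{equation}
Property (B) follows from Lemma \ref{speed}(i), since $r\le\eta_0$ and
\begin{equation}\label{small}
C(\ep/\delta)^{2s}+\exp(-c_*\rho/\ep^{1+2s})<r.
\end{equation}

To prove (A), we translate so that $P_0=(0,0)$, and we subtract an integer so that $n(P_0)=1$. We write $K=\delta^{-1}$, $Q_\varrho=Q_\varrho(P_0)$ and $\varphi=\lambda t+\nu\cdot x+K|x|^2$. By \eqref{round}, the hypothesis of (A) gives
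\begin{equation}\label{hyp}
u^\ep<1+r\ \text{ in }Q_{2\rho},\qquad u^\ep<r\ \text{ in }Q_{2\rho}\cap\{\varphi<0\},\qquad u^\ep(P_0)\ge r.
\end{equation}

\step{Step 1: The perturbed test function.}
In $Q_{2\rho}$ define
\[
\tilde\varphi=\varphi+|x|^2+t^2-\frac{r^2}8,\qquad\omega=\frac1{w(\nabla\tilde\varphi)},\qquad d=\omega\tilde\varphi,\qquad L=\frac\lambda{c_0w(\nu)}.
\]
The function $\omega$ depends only on $x$. We have $|\nabla\tilde\varphi-\nu|+|\tilde\varphi|\le CK\rho$, $|\nabla\omega|\le CK$, $|D^2\omega|\le CK^2$ and $|L|\le CK$. Since $K^2\rho\le\delta$, it follows that
\begin{equation}\label{d1}
c\le|\nabla d|\le C,\qquad|D^2d|\le CK,\qquad|w(\nabla d)^{2s}-1|\le CK|d|\qquad\text{in }Q_{2\rho},
\end{equation}
\begin{equation}\label{d2}
|d|\le CKr,\qquad|\p_td-c_0L|\le CK^2r\qquad\text{in }Q_r.
\end{equation}
Let $\zeta:Q_{2\rho}\to[0,1]$ be smooth, with $|\nabla_{t,x}\zeta|\le C/r$, with $\zeta=0$ in $Q_{r/2}$, and with $\zeta=1$ if $|x|\ge r$ or $t\le-r$. We set
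\[
\Phi=\ph\ifx\undefined\undefined\fi\phi+\ep^{2s}L\psi,\qquad v=\Phi(d/\ep)+2r\zeta.
\]

\step{Step 2: The contact point.}
We have $d(P_0)\le-cr^2$, and $d\ge cr^2$ in $\{\varphi\ge0\}\setminus Q_{r/2}$. Since $\ep^{2s}\le r^4$, both $(\ep/r^2)^{2s}$ and $K\ep^{2s}$ are at most $r^2$. By \eqref{decay},
\begin{equation}\label{tails}
\begin{gathered}
\Phi(d/\ep)\ge-Cr^2\ \text{ in }Q_{2\rho},\qquad\Phi(d/\ep)\le Cr^2\ \text{ at }P_0,\\
\Phi(d/\ep)\ge1-Cr^2\ \text{ in }\{\varphi\ge0\}\setminus Q_{r/2}.
\end{gathered}
\end{equation}
Together with \eqref{hyp}, this shows that $u^\ep<v$ wherever $\zeta=1$, while $u^\ep(P_0)>v(P_0)$. So there is a first contact point $P_1=(t_1,x_1)$, with $-r<t_1<0$ and $|x_1|<r$. That is,
\[
u^\ep\le v\ \text{ in }Q_{2\rho}\cap\{t\le t_1\},\qquad u^\ep(P_1)=v(P_1).
\]

Put $\xi=d(P_1)/\ep$ and $p=\nabla d(P_1)$. We claim that $W'(u^\ep(P_1))\ge W'(\Phi(\xi))$. This is an equality if $\zeta(P_1)=0$. Otherwise $P_1\notin Q_{r/2}$. By \eqref{hyp} and \eqref{tails}, the interval $[\Phi(\xi),u^\ep(P_1)]$ then lies in $[-r,r]$ if $\varphi(P_1)<0$, and in $[1-r,1+r]$ if $\varphi(P_1)\ge0$. Since $W''>0$ on both, the claim follows.

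We also have $\p_tv\le\p_tu^\ep$ at $P_1$. Thus \eqref{eq} gives
\[
\ep\p_tv(P_1)+\ep^{-2s}W'(\Phi(\xi))\le\I[u^\ep](P_1)+\sigma(P_1).
\]
We use \eqref{d2}, expand $W'$ and replace $\sigma(P_1)$ by $\sigma(P_0)$. The error is at most $C(K^2r+K^2\ep^{2s}+\ep)$, and so
\begin{equation}\label{contact}
c_0L\phi'(\xi)+\ep^{-2s}W'(\phi(\xi))+LW''(\phi(\xi))\psi(\xi)\le\I[u^\ep](P_1)+\sigma(P_0)+C\delta^2.
\end{equation}

\step{Step 3: The near field.}
For $|z|<\rho$ we use $u^\ep(t_1,x_1+z)\le v(t_1,x_1+z)$. The term $2r\zeta$ contributes at most $Cr^{1-2s}$ to the integral.

We then replace $d(t_1,x_1+z)$ by $d(P_1)+p\cdot z$. In the term with $\phi$ this costs $CK\rho^{1-2s}$, by \eqref{slab2} and \eqref{d1}. In the term with $\psi$ it costs at most
\[
CK\ep^{2s}\int\min\{1,K|z|^2/\ep\}\,\mu(dz)\le CK^{1+s}\ep^s.
\]
All three errors are $O(\delta^2)$. We complete the integral to $\R^N$ by \eqref{oned}, and for $|z|>\rho$ we use $u^\ep(P_1)\ge\Phi(\xi)$. We obtain
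\begin{multline}\label{near}
\I[u^\ep](P_1)\le\ep^{-2s}w(p)^{2s}\J[\Phi](\xi)\\
+\int_{|z|>\rho}\Big(u^\ep(t_1,x_1+z)-\Phi\Big(\xi+\frac{p\cdot z}\ep\Big)\Big)\mu(dz)+C\delta^2.
\end{multline}
By \eqref{d1} and \eqref{decay}, replacing $w(p)^{2s}$ by $1$ costs at most $CK|d(P_1)|^{1-2s}+CK^2|d(P_1)|$. This is $O(\delta^2)$ by \eqref{d2}, since $Kr\le\rho$. Hence
\begin{equation}\label{main}
\ep^{-2s}w(p)^{2s}\J[\Phi](\xi)=\ep^{-2s}W'(\phi(\xi))+L\J[\psi](\xi)+O(\delta^2).
\end{equation}

\step{Step 4: The far field.}
By \eqref{slab} and the evenness of $\mu$,
\[
\Big|\int_{|z|>\rho}\Big(\chi_{\{p\cdot z>b\}}-\frac12\Big)\mu(dz)\Big|\le C\min\{|b|\rho^{-1-2s},\rho^{-2s}\}.
\]
We take $b=\ep(\xi'-\xi)$ and integrate against $\phi'(\xi')\,d\xi'$. For $|\xi'|\le r/\ep$ we have $|b|\le CKr$. The other values of $\xi'$ carry a mass of at most $C(\ep/r)^{2s}$. Adding the contribution of $\psi$, we find
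\[
\Big|\int_{|z|>\rho}\Big(\Phi\Big(\xi+\frac{p\cdot z}\ep\Big)-\frac12\Big)\mu(dz)\Big|\le\frac{CKr}{\rho^{1+2s}}+C\frac{(\ep/r)^{2s}+K\ep^{2s}}{\rho^{2s}}\le C\delta^2.
\]
Moreover, by \eqref{round} and \eqref{shift},
\[
\int_{|z|>\rho}\Big(u^\ep(t_1,x_1+z)-\frac12\Big)\mu(dz)\le\int_{|z|>\rho}\Big(n(t_1,z)-\frac12\Big)\mu(dz)+C\delta^2.
\]

\step{Step 5: Conclusion.}
We insert \eqref{near}, \eqref{main} and Step 4 into \eqref{contact}. The terms of order $\ep^{-2s}$ cancel, and
\[
L\big(c_0\phi'-\J[\psi]+W''(\phi)\psi\big)(\xi)\le\sigma(P_0)+\int_{|z|>\rho}\Big(n(t_1,z)-\frac12\Big)\mu(dz)+C\delta^2.
\]
By \eqref{cell}, the left-hand side equals $L$. Multiplying by $c_0w(\nu)$ gives (A) for small $\delta$.\qed

\subsection{Proof of Proposition \ref{comp}}

We may assume $T_0=0$. Let $\mathcal C$ be the closed set of points $(t,x,t',y)$ such that $n(t,x)-m(t',y)\ge1$. On $\mathcal C\times[0,T]$ define
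\[
\Theta=n(t,x)-m(t',y)-\frac{e^{2\Lambda\tau}}{R^2}F,\qquad F=|x-y|^2+\frac{(t-\tau)^2+(t'-\tau)^2}{R^2}.
\]
If the conclusion fails, then $\Theta\ge0$ at some point with $\tau=t$. We show that this is impossible.

\step{Step 1: The maximum point.}
Wherever $\Theta\ge-1$ we have
\[
|x-y|\le C_1R,\qquad|t-\tau|\le C_1R^2,\qquad|t'-\tau|\le C_1R^2.
\]
By \eqref{init}, it follows that $\tau>2C_1R^2$ and $t,t'>C_1R^2$ at such points. The function $\tau\mapsto\max\{-1,\sup_{\mathcal C}\Theta\}$ is Lipschitz and equals $-1$ at $\tau=0$. Let $\tau_0$ be its first zero.

Write $\langle x\rangle=\sqrt{1+|x|^2}$. For small $\beta>0$, let $(\bar t,\bar x,\bar t',\bar y,\bar\tau)$ maximize $\Theta-\beta\langle x\rangle$ on $\mathcal C\times[0,\tau_0]$. Bars will denote values at this point, and $o(1)$ will refer to $\beta\to0$ with $R$ fixed. Since the supremum of $\Theta$ on this set is zero, $\bar\Theta=o(1)$. Put
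\[
S=Re^{-\Lambda\bar\tau},\quad k=\bar n-\bar m\ge1,\quad q=\bar x-\bar y,\quad a_1=\frac{\bar t-\bar\tau}{R^2},\quad a_2=\frac{\bar t'-\bar\tau}{R^2}.
\]
From $\bar\Theta=o(1)$ and from $\p_\tau\Theta\ge0$ at the maximum, we get
\begin{equation}\label{tau}
\bar F=|q|^2+R^2(a_1^2+a_2^2)=kS^2+o(1),\qquad a_1+a_2\ge\Lambda\bar F.
\end{equation}
From now on $\tau=\bar\tau$. For every integer $i\ge0$, maximality gives
\begin{equation}\label{max}
n(t,x)-m(t',y)\ge k+i\quad\Longrightarrow\quad F-\bar F+\beta S^2(\langle x\rangle-\langle\bar x\rangle)\ge iS^2.
\end{equation}
Let $\tilde q=q+\frac12\beta S^2\bar x/\langle\bar x\rangle$. Freezing one pair of variables in \eqref{max}, we obtain
\begin{equation}\label{I}
a_1(t-\bar t)+\tilde q\cdot(x-\bar x)+|x-\bar x|^2+\frac{(t-\bar t)^2}{R^2}\ge\frac{iS^2}2\quad\text{if }n(t,x)\ge\bar n+i,
\end{equation}
\begin{equation}\label{II}
a_2(t'-\bar t')-q\cdot(y-\bar y)+|y-\bar y|^2+\frac{(t'-\bar t')^2}{R^2}\ge\frac{iS^2}2\quad\text{if }m(t',y)\le\bar m-i.
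\end{equation}

\step{Step 2: A lower bound on $|q|$.}
Fix $\kappa=e^{-\Lambda T}/(2C_1+6)$. For small $R$, property (B) applies with $\ell=\kappa^2R$ and $h=\kappa R^2$. It provides $x\in\overline B_\ell(\bar x)$ with $n(\bar t-h,x)\ge\bar n$. By \eqref{I},
\[
a_1h\le|\tilde q|\ell+\ell^2+R^{-2}h^2,
\]
and so $a_1\le(C_1+3)\kappa$. The same bound holds for $a_2$, by \eqref{II}. Since $a_1+a_2\ge0$, we conclude that $|a_1|,|a_2|\le\frac12e^{-\Lambda T}$. Then \eqref{tau} gives, for small $\beta$,
\begin{equation}\label{q}
|q|,\,|\tilde q|\ge S/2\ge cR.
\end{equation}

\step{Step 3: The two velocity inequalities.}
In $Q_{2\rho}(\bar t,\bar x)$, the left-hand side of \eqref{I} is at most $C\rho<S^2/2$. So $n\le\bar n$ there. In the same cylinder, $(t-\bar t)^2\le-2\rho(t-\bar t)$. Hence, by \eqref{I} and \eqref{q}, property (A) applies to $n$ with
\[
\nu=\tilde q/|\tilde q|,\qquad\lambda=(a_1-2\rho R^{-2})/|\tilde q|.
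\]
Similarly, it applies to $-m$ at $(\bar t',\bar y)$ with $\nu=-q/|q|$ and $\lambda=(a_2-2\rho R^{-2})/|q|$.

We add the two inequalities. Replacing $\tilde q$ by $q$ costs $o(1)$, and $\rho R^{-3}\le R^3$. Using \eqref{tau}, we find $t_1\in[\bar t-r,\bar t]$ and $t_2\in[\bar t'-r,\bar t']$ such that
\begin{equation}\label{sum}
\Lambda|q|\le\frac{a_1+a_2}{|q|}\le c_0w\Big(\frac q{|q|}\Big)\big(\Lip(\sigma)|q|+E\big)+CR^2+o(1),
\end{equation}
where
\[
E=\int_{|z|>\rho}\big(n(t_1,\bar x+z)-m(t_2,\bar y+z)-k+1\big)\,\mu(dz).
\]

\step{Step 4: Bound on $E$.}
Let $e=rR^{-3}q$. For every $z$ and small $R$, by \eqref{q},
\[
F(t_1,\bar x+z,t_2,\bar y+z+e)-\bar F\le-rR^{-3}|q|^2+Cr\le-r.
\]
If $|z|\le\beta^{-1/2}$ and $\beta^{1/2}<r$, then \eqref{max} with $i=0$ forces
\[
n(t_1,\bar x+z)-m(t_2,\bar y+z+e)\le k-1.
\]
The region $|z|>\beta^{-1/2}$ has measure $o(1)$. So, by \eqref{shift},
\[
E\le C|e|\rho^{-1-2s}+o(1)\le C\rho R^{-2}+o(1)\le CR^4+o(1).
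\]
By the choice of $\Lambda$, \eqref{sum} now gives $|q|\le CR^2+o(1)$. This contradicts \eqref{q} if first $R$ and then $\beta$ are small.\qed

\subsection{Proof of Lemma \ref{stab}}

Write $j=n(P_0)$ and $P_k=(t_k,x_k)$, and let $\rho_k,r_k$ be the scales \eqref{scales} of $\delta_k$. Let $\varphi$ touch $n$ from above at $P_0$ in $Q_{r_0}(P_0)$. After decreasing $r_0$, we may assume that $n\le j$, and $n_k\le j$ for large $k$, in $[t_0-r_0,t_0+r_0]\times\overline B_{r_0}(x_0)$.

Suppose first that $\nabla\varphi(P_0)=0$ and $\p_t\varphi(P_0)>0$. Take $\ell$ small and $h=c_*\ell^{1+2s}$. Since $1+2s<2$, we have $\varphi(t_0-h,\cdot)<0$ in $\overline B_\ell(x_0)$. Hence $n_k(t_k-h,\cdot)\le j-1$ in $\overline B_\ell(x_k)$ for large $k$. Then (B) contradicts $n_k(P_k)=j$.

Suppose now that $\nabla\varphi(P_0)\ne0$. We replace $\varphi$ by $\varphi+|P-P_0|^4$. Let $\bar P_k=(\bar t_k,\bar x_k)$ minimize $\varphi$ on the compact set
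\[
\{n_k=j\}\cap\big([t_0-r_0,t_k]\times\overline B_{r_0}(x_0)\big).
\]
Any limit point of $\bar P_k$ lies in $Q_{r_0}(P_0)$ and satisfies $n\ge j$ and $\varphi\le0$. So $\bar P_k\to P_0$. In $Q_{r_0/2}(\bar P_k)$, we have $n_k<j$ wherever $\varphi<\varphi(\bar P_k)$.

By Taylor's formula, (A) applies at $\bar P_k$ for large $k$, with $\nu=\nabla\varphi/|\nabla\varphi|$ and $\lambda=(\p_t\varphi-C\rho_k)/|\nabla\varphi|$ evaluated at $\bar P_k$. Here $C$ depends on $\varphi$. Fix $\varrho<r_0/2$. By \eqref{slab1}, the part of the integral in (A) with $\rho_k<|z|<\varrho$ is at most $C(r_k\rho_k^{-1-2s}+\varrho^{1-2s})$. By Fatou's lemma, the upper limit of the remaining part is at most
\[
\int_{|z|>\varrho}\Big(n(t_0,x_0+z)-j+\frac12\Big)\mu(dz).
\]
We conclude by letting $k\to\infty$ and then $\varrho\to0$.\qed

\section{Proof of Theorem \ref{t2}}\label{s5}

By \eqref{prep}, for $t\ge t_*$ the function $u^\ep$ is bounded in terms of $\|u_0\|_\infty$. This bound and that of $u$ fix $M$. Let $\delta=R^2$ and $T_0=2R^2$. By Proposition \ref{cons}, $n=\fl{u^\ep+1-r}$ is a $\delta$-subflow on $[T_0,T]$.

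Let $t\in[T_0,T_0+3C_1R^2]$. For small $R$ we have $\rho\le t-t_*\le c_*R^{1+2s}$. We apply Lemma \ref{speed}(i) with $t_0=t_*$ and $\ell=R$. By \eqref{prep} and \eqref{small},
\[
n(t,x)\le\fl{u_0(x)+(1+\Lip(u_0))R}.
\]
By \eqref{reg}, $|u(t',y)-u_0(x)|\le CR$ for $t'\le T_0+3C_1R^2$ and $|x-y|\le C_1R$. Hence, for a large constant $C_3$, the superflow $m=\ce{u+C_3R}-1$ satisfies \eqref{init}. Proposition \ref{comp} and \eqref{round} give
\[
u^\ep<n+r\le m+r\le\fl{u+C_3R}+R\qquad\text{in }[T_0,T]\times\R^N.
\]
The lower bound follows in the same way, by comparing the subflow $\fl{u-C_3R}$ with the $\delta$-superflow $\ce{u^\ep-1+r}$.\qed

\section{Proof of Theorem \ref{t3}}\label{s6}

It suffices to verify \eqref{prep}. As in \cite{chen}, we compare $u^\ep$ with the reaction ODE for a short time.

Let $Y'=-W'(Y)$ with $Y(0)=\theta_*-R/2$. Since $W'>0$ in $(0,\theta_*)$ and $W''(\theta_*)<0$, we have $Y(\tau_*)\le\eta_0/2$ for $\tau_*=C_4|\log R|$, where $C_4$ depends only on $W$.

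Fix $x_0$, and put $j=\fl{u_0(x_0)+R}$ and $\ell=R/(2+2\Lip(u_0))$. Then $u^\ep(0,\cdot)\le j+Y(0)$ in $B_\ell(x_0)$. In the variable $\tau=t/\ep^{1+2s}$, equation \eqref{eq} reads
\[
\p_\tau u^\ep=\ep^{2s}(\I[u^\ep]+\sigma)-W'(u^\ep).
\]
The function $\zeta=\min\{1,|x-x_0|/\ell\}$ satisfies $|\I[\zeta]|\le C\ell^{-2s}$. Hence, for large $C$,
\[
j+Y(\tau)+e^{\|W''\|_\infty\tau}\big((2M+2)\zeta(x)+C\tau(\ep/\ell)^{2s}\big)
\]
is a supersolution, and it lies above $u^\ep$ at $\tau=0$. At $t_*=\ep^{1+2s}\tau_*$ we get
\[
u^\ep(t_*,x_0)\le j+\frac{\eta_0}2+CR^{-C_4\|W''\|_\infty}|\log R|\,(\ep/R)^{2s}.
\]
Take $R=\ep^{\gamma'}$, with $\gamma'\le\gamma$ and $\gamma'(C_4\|W''\|_\infty+2s)<2s$. For small $\ep$, the last term is at most $\eta_0/2$ and $t_*\le R^2$. This is the upper bound in \eqref{prep}. The lower bound is symmetric, and we may choose $C_4$ large enough to serve for both.\qed

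\section{Proof of Theorem \ref{t4}}\label{s7}

Let $D_i(t,\cdot)$ be the signed distance function of $\Omega^i_t$, positive inside. For $\Lambda_0$ large and $\kappa\ge0$ small, set
\[
m_\kappa(t,x)=\#\{i:\ D_i(t,x)>-\kappa e^{\Lambda_0t}\}.
\]

\step{Step 1: The stress on parallel fronts.}
Fix $t$ and put $a=\kappa e^{\Lambda_0t}$. Let $D_j(t,x)=-a$, $\nu=\nabla D_j(t,x)$ and $y=x+a\nu\in\p\Omega^j_t$. We claim that
\begin{equation}\label{par}
\int_{\R^N}|m_\kappa(t,x+z)-m_0(t,y+z)|\,\mu(dz)\le Ca.
\end{equation}
Here $C$ depends on the smooth solution but not on $\Lambda_0$, provided $\kappa e^{\Lambda_0T}$ is small.

Let $\varrho_0$ be small and fixed. For $|z|>\varrho_0$, the integrand is supported where $y+z$ is within $2a$ of a front, and this set has volume at most $Ca$.

For $|z|\le\varrho_0$, only the $j$-th front matters. The unit vector $\nabla D_j$ equals $\nu$ on the segment $[x,y]$. So $\nabla D_j\cdot\nu=1+O(|z|^2)$ on $[x,y]+z$, and
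\[
|D_j(t,x+z)+a-D_j(t,y+z)|\le Ca|z|^2.
\]
Thus the integrand vanishes unless $|D_j(t,y+z)|\le Ca|z|^2$. In the shell $\varrho/2<|z|\le\varrho$, this set has volume at most $Ca\varrho^{N+1}$. Summing over dyadic $\varrho\le\varrho_0$ proves \eqref{par}.

\step{Step 2: $m_\kappa$ is a superflow.}
The derivatives $\p_tD_j$ and $\nabla D_j$ take the same values at $x$ and at $y$. Let $\tilde D=D_j+\kappa e^{\Lambda_0t}$. By \eqref{law}, \eqref{par} and (H3), for large $\Lambda_0$ we have on $\{\tilde D=0\}$
\begin{equation}\label{super}
\p_t\tilde D\ge c_0w(\nabla\tilde D)\Big(\sigma+PV\int\Big(m_\kappa(t,x+z)-j+\frac12\Big)\mu(dz)\Big).
\end{equation}
Suppose that $-\varphi$ touches $-m_\kappa$ from above at $P_0$. If $m_\kappa$ is constant near $P_0$, then $\varphi\le0$ in a backward cylinder, so $\nabla\varphi=0$ and $\p_t\varphi\ge0$ at $P_0$.

Otherwise, for some $j$, we have $\tilde D(P_0)=0$ and $m_\kappa(P_0)=j-1$, and $\varphi\le0$ on $\{\tilde D\le0\}$ in a backward cylinder. Then $\nabla\varphi=b\nabla\tilde D$ and $\p_t\varphi\ge b\,\p_t\tilde D$ at $P_0$, for some $b\ge0$. The required inequality follows from \eqref{super}.

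\step{Step 3: Conclusion.}
Let $\kappa>0$ be small and $\kappa'=\kappa/(2\kappa_0)$. By \eqref{data}, $\fl{u_0+\kappa'}=\#\{i:D_i^0\ge-\kappa/2\}$. By \eqref{reg}, the pair $\fl{u+\kappa'}$, $m_\kappa$ therefore satisfies \eqref{init} for small $R$. Proposition \ref{comp} gives $\fl{u+\kappa'}\le m_\kappa$. Symmetrically,
\[
\ce{u-\kappa'}-1\ge\#\{i:D_i\ge\kappa e^{\Lambda_0t}\}.
\]
Hence, at every point where $\min_i|D_i|>\kappa e^{\Lambda_0T}$,
\[
\sum_i\chi_{\Omega_t^i}+\kappa'<u<\sum_i\chi_{\Omega_t^i}+1-\kappa'.
\]
Letting $\kappa\to0$ and using the continuity of $u$, we obtain $\{u(t,\cdot)=i\}=\p\Omega^i_t$. Taking instead $\kappa'=C\ep^\gamma$, with the constant $C$ of \eqref{rate}, we obtain the estimate on $u^\ep$.\qed

\end{document}
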